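\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\supp}{supp}

\newcommand{\Pp}{\mathrm P}
\newcommand{\EE}{\mathrm E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\PPrim}{\mathbb P^d}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\ba}{\mathbf a}
\newcommand{\ee}{\mathbf e}
\newcommand{\kk}{\mathbf k}
\newcommand{\mm}{\mathbf m}
\newcommand{\bs}{\mathbf s}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\zz}{\mathbf z}
\newcommand{\XX}{\mathbf X}
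\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Integral zonotopes in convex bodies and cones]{Integral zonotopes in
convex bodies and cones: limit shape and optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be any convex body in $\RR^d$. We prove that the integral zonotopes
contained in $nK$ have a limit shape as $n\to\infty$, which answers a question
of B\'ar\'any, Bureaux and Lund. For $d\ge3$, almost all of these zonotopes are,
after scaling, within Hausdorff distance $O(n^{-1/(d+1)})$ of the limit shape.
The same rate holds for zonotopes in a cone with a prescribed endpoint, and it
is best possible in both settings. We also determine the logarithm of the number
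of integral zonotopes in $nK$, with an error term that is optimal for $d\ge 3$.
\end{abstract}

\maketitle

\section{Introduction and main results}

We study the shape of a typical integral zonotope in a large convex subset of
$\RR^d$, $d\ge2$. An \emph{integral zonotope} is a polytope of the form
\[
T=\ba+[0,\vv_1]+\dots+[0,\vv_m],\qquad \ba,\vv_1,\dots,\vv_m\in\ZZ^d .
\]
Two finite families will be considered. If $K$ is a convex body (a compact convex
set with non-empty interior), $\F(K,n)$ is the family of all integral zonotopes
contained in $nK$. If $C$ is a closed pointed convex cone and
$\kk\in\ZZ^d\cap\Int C$, then $\T(C,\kk)$ consists of the zonotopes with
$\ba=0$, all $\vv_i$ in $C$, and $\sum\vv_i=\kk$. Its cardinality is $p(C,\kk)$.
The Hausdorff distance is denoted by $\dist$.

B\'ar\'any, Bureaux and Lund \cite{BBL} proved that $\T(C,n\kk)$ has a limit
shape: there is a zonoid $T_0=T_0(C,\kk)$ such that, for each fixed $\eps>0$, the
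proportion of $T\in\T(C,n\kk)$ with $\dist(\frac1nT,T_0)>\eps$ tends to $0$. They
asked whether $\F(K,n)$ has a limit shape for every $K$ \cite[Question~2]{BBL}.
They settled the case of the cube and sketched a proof for $d=2$. Our main result
answers the question for all $K$ and all $d$, in quantitative form. Put
\[
\eps_n=\eps_n'=n^{-\frac1{d+1}}\quad(d\ge3),\qquad\quad
\eps_n=n^{-\frac16},\quad \eps_n'=n^{-\frac13}\log n\quad(d=2).
\]

\begin{theorem}\label{th:body}
For every convex body $K\subset\RR^d$ there are a zonoid $K_0\subset K$ and
constants $A,c>0$ such that, for all large $n$ and all $\eps\in[A\eps_n,1]$,
\[
\frac{\card\{T\in\F(K,n)\mid \dist(\frac1nT,K_0)>\eps\}}{\card\F(K,n)}
\le\exp\bigl(-c\,\eps^2n^{\frac d{d+1}}\bigr).
\]
\end{theorem}

The main theorem of \cite{BBL} can be strengthened in the same way.

\begin{theorem}\label{th:cone}
For $C$ and $\kk$ as above there are constants $A,c>0$ such that, for all large
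$n$ and all $\eps\in[A\eps_n',1]$,
\[
\frac{\card\{T\in\T(C,n\kk)\mid \dist(\frac1nT,T_0)>\eps\}}{p(C,n\kk)}
\le\exp\bigl(-c\,\eps^2n^{\frac d{d+1}}\bigr).
\]
\end{theorem}

From dimension three on, neither rate can be improved. Write $\one=(1,\dots,1)$.

\begin{theorem}\label{th:sharp}
Let $d\ge3$. There are a convex body $K^*$ and a constant $c>0$ such that all but
a proportion $o(1)$ of the zonotopes in $\F(K^*,n)$, and of those in
$\T(\RR^d_+,n\one)$, are after division by $n$ at distance at least
$c\,n^{-1/(d+1)}$ from their limit shape.
\end{theorem}

We do not claim that the two planar rates are optimal. The proofs also give the
size of $\F(K,n)$, in terms of a quantity $q(K)>0$ defined in \eqref{eq:q}.

\begin{theorem}\label{th:size}
For every convex body $K\subset\RR^d$,
\[
\log\card\F(K,n)=\bigl(c_d\,q(K)+O(\eps_n^2)\bigr)\,n^{\frac d{d+1}},
\qquad c_d=\sqrt[d+1]{\tfrac{\zeta(d+1)}{\zeta(d)}(d+1)!}\,.
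\]
For $d\ge3$ there is a body for which $O$ cannot be replaced by $o$. Among convex
bodies of given volume, $q$ is largest exactly for ellipsoids and smallest
exactly for simplices.
\end{theorem}

Limit shapes of convex lattice polygons were discovered by B\'ar\'any \cite{B95},
Sinai \cite{Sinai} and Vershik \cite{Vershik}. Polygons in a general planar body
were treated by B\'ar\'any \cite{B97} and by Vershik and Zeitouni \cite{VZ}.
Since \cite{BBL}, Buffi\`ere \cite{Buf} and Bodini and Buffi\`ere \cite{BB} have
found an asymptotic equivalent for the number of zonotopes inscribed in a cube.
Buffi\`ere and Marchal \cite{BM} proved a central limit theorem for finitely many
tangent points of a random zonotope in a cone, centred at their expectations. For
one fixed direction, a deviation $O(n^{-1/(d+1)})$ in probability can be read off
from their estimates. What Theorems~\ref{th:cone} and~\ref{th:sharp} add is the
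uniformity, the exponential bound, and optimality. The Gaussian fluctuations of
\cite{BM} have size $n^{-d/(2d+2)}$ after scaling. Thus for $d\ge3$ the optimal
rate is set by a bias coming from the lattice, and not by random fluctuations.

We use Sinai's Boltzmann model, as \cite{BBL} does, with two new ingredients. The
first is a measure on the sphere that acts as a Lagrange multiplier for the
infinitely many constraints expressing $T\subset nK$. It determines both the
model and the limit shape. The second is a lower bound for the probability that a
random zonotope is very close to its mean in all directions at once. This bound
is what gives the optimal exponent in dimension three, and it rests on a rounding
lemma that preserves means and loses little entropy.

Section~\ref{sec:mult} fixes notation, and Section~\ref{sec:zonoid} constructs
$K_0$ and gives examples. The probabilistic tools are developed in
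Section~\ref{sec:prob}. The limit shape theorems are proved in
Section~\ref{sec:shapes}, and their optimality in Section~\ref{sec:sharp}. The
appendix contains the estimates for sums over primitive vectors.

\section{Multiplicities and widths}\label{sec:mult}

Let $\PPrim$ be the set of primitive vectors of $\ZZ^d$, and $\PPrim_+$ the set
of those whose first non-zero coordinate is positive. We put $\G=\PPrim_+$ when
dealing with a body and $\G=\PPrim\cap C$ when dealing with a cone. Let $\Omega$
be the set of finitely supported functions $\omega\colon\G\to\ZZ_+$. Each of our
zonotopes has a unique representation
\[
T=\ba+\sum_{\xx\in\G}\omega(\xx)\,[0,\xx],\qquad \ba\in\ZZ^d,\ \omega\in\Omega,
\]
since its edges parallel to $\xx$ are translates of $[0,\omega(\xx)\xx]$. Define
\[
\XX=\sum_{\xx\in\G}\omega(\xx)\,\xx,\qquad
w(\vv)=\sum_{\xx\in\G}\omega(\xx)\,|\xx\cdot\vv| .
\]
Then $T$ has centre $\zz=\ba+\frac12\XX$, width function $w$, and support
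function
\begin{equation}\label{eq:support}
h_T(\vv)=\zz\cdot\vv+\tfrac12w(\vv).
\end{equation}
The Hausdorff distance of two convex sets is the uniform distance of their
support functions on the unit sphere $\Sph$. A given $\omega$ occurs for at most
$O(n^d)$ members of $\F(K,n)$. By the choice of $\ba$, the centre can be brought
within distance $\sqrt d$ of any point.

Throughout, $n$ is large and
\[
\kappa=\frac{\zeta(d+1)}{\zeta(d)},\qquad
\beta=\Bigl(\frac\kappa n\Bigr)^{\frac1{d+1}},\qquad N=\beta^{-d},
\]
so that $\beta n=\kappa N\asymp n^{d/(d+1)}$. We set $\delta=\beta^2$ for $d\ge3$
and $\delta=\beta$ for $d=2$. Thus $\delta\asymp\eps_n^2$, and $N\delta$ is a
positive power of $n$ up to a constant. The letters $A$ and $c$ denote positive
constants, independent of $n$, that may change from line to line.

\section{The limiting zonoid}\label{sec:zonoid}

For cones we recall from \cite[Sections 3 and 4]{BBL} that there is a vector
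$\uu$, with $\uu\cdot\xx>0$ on $C\setminus\{0\}$, such that
\begin{equation}\label{eq:T0}
\int_C\xx\,e^{-\uu\cdot\xx}d\xx=\kk,\qquad
h_{T_0}(\vv)=\tfrac12\kk\cdot\vv+\tfrac12\int_C|\xx\cdot\vv|\,e^{-\uu\cdot\xx}d\xx .
\end{equation}
(In \cite{BBL}, $h_{T_0}$ is an integral over a cap of $C$. The two formulas
agree by homogeneity.)

For a body $K$, the role of $\uu$ is played by a measure. Call a finite Borel
measure $\nu\ge0$ on $\Sph$ \emph{balanced} if $\int\vv\,d\nu(\vv)=0$, and put
\[
\|\xx\|_\nu=\frac12\int|\xx\cdot\vv|\,d\nu(\vv),\qquad
J(\nu)=\int h_K\,d\nu+\frac12\int_{\RR^d}e^{-\|\xx\|_\nu}d\xx .
\]
The value $J(\nu)$ is finite exactly when $\|\cdot\|_\nu$ is a norm. In that case
let $B_\nu$ be its unit ball, and let $M_\nu$ be the zonoid with support function
\[
h_{M_\nu}(\vv)=\frac14\int_{\RR^d}|\xx\cdot\vv|\,e^{-\|\xx\|_\nu}d\xx .
\]
It is a dilate of the centroid body of $B_\nu$. We say that such a balanced $\nu$
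is \emph{optimal} for $K$ if some translate $K_0=\zz_0+M_\nu$ satisfies
\begin{equation}\label{eq:opt}
K_0\subset K,\qquad h_{K_0}=h_K\ \text{ on }\supp\nu .
\end{equation}

\begin{proposition}\label{prop:dual}
Every convex body $K$ has an optimal measure. Every optimal measure minimizes $J$
among balanced measures, and all of them give the same set $K_0$.
\end{proposition}

\begin{proof}
Translating $K$ does not change $J$, so assume $0\in\Int K$. Then
$J(\nu)\ge c\,\nu(\Sph)$. By Fatou's lemma $J$ is weakly lower semicontinuous, so
it has a balanced minimizer $\nu$, and $J(\nu)<\infty$. Write $M=M_\nu$. For
balanced $\nu'$, the right derivative of $t\mapsto J(\nu+t\nu')$ at $0$ is
$\int(h_K-h_M)\,d\nu'$. Hence this integral is non-negative. It vanishes for
$\nu'=\nu$, because negative $t$ is then allowed as well.

Let $\zz_0$ minimize the coercive function
\[
m(\zz)=\max_{\vv\in\Sph}\bigl(h_M(\vv)+\zz\cdot\vv-h_K(\vv)\bigr).
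\]
The origin is in the convex hull of the vectors $\vv$ at which the maximum
$m(\zz_0)$ is attained, since otherwise a small move of $\zz_0$ would decrease
$m$. So these vectors carry a balanced probability measure $\nu'$, and
$m(\zz_0)=\int(h_M-h_K)\,d\nu'\le0$. This means $K_0=\zz_0+M\subset K$. Finally,
$\int(h_K-h_{K_0})\,d\nu=0$ gives the second part of \eqref{eq:opt}.

Now let $\nu$ be any optimal measure and let $\nu'$ be balanced. The inequality
$e^{-a'}\ge e^{-a}(1+a-a')$ and \eqref{eq:opt} yield
\[
J(\nu')\ge J(\nu)+\int(h_K-h_{K_0})\,d\nu'\ge J(\nu).
\]
Equality forces $\|\cdot\|_{\nu'}=\|\cdot\|_\nu$, so $M_{\nu'}=M_\nu$. If
$\zz+M_\nu\subset K$, then $(\zz-\zz_0)\cdot\vv\le0$ on $\supp\nu$. As $\nu$ is
balanced, $\|\zz-\zz_0\|_\nu=0$, that is, $\zz=\zz_0$.
\end{proof}

This $K_0$ is the zonoid of Theorem~\ref{th:body}. Define
\begin{equation}\label{eq:q}
I(K)=\min_\nu\Bigl(\int h_K\,d\nu\Bigr)^d\Vol B_\nu,\qquad
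q(K)=\Bigl(\frac12\Bigl(1+\frac1d\Bigr)^dI(K)\Bigr)^{\frac1{d+1}},
\end{equation}
the minimum being over balanced $\nu$ with $J(\nu)<\infty$. We have
$\int e^{-\|\xx\|_\nu}d\xx=d!\Vol B_\nu$. Minimizing $J(t\nu)$ over $t>0$
therefore shows that an optimal $\nu$ attains $I(K)$ and satisfies
\begin{equation}\label{eq:Jq}
\beta nJ(\nu)=c_d\,q(K)\,n^{\frac d{d+1}} .
\end{equation}
In the examples, $S_K$ is the surface area measure of $K$, which is balanced.

\medskip
{\bf Example 1.} If $K$ is an ellipsoid and $\nu$ is a multiple of $S_K$, then
$B_\nu$ and $M_\nu$ are homothetic to $K$. So a suitable multiple is optimal, and
$K_0=K$.

\medskip
{\bf Example 2.} For the cube $Q=[-1,1]^d$ take
$\nu=\alpha\sum_i(\delta_{\ee_i}+\delta_{-\ee_i})$ with $\alpha^{d+1}=2^{d-2}$.
Then $\|\xx\|_\nu=\alpha\sum|x_i|$ and $h_{M_\nu}(\pm\ee_i)=1$. Hence $\nu$ is
optimal and $Q_0=M_\nu$, as found in \cite{BBL}. Direct integration gives
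\begin{equation}\label{eq:cube}
h_{Q_0}(\ee_1+t\ee_2)=1+\frac{t^2}{1+t}\qquad(t\ge0).
\end{equation}

\medskip
{\bf Example 3.} Let $K$ be a simplex with outer facet normals
$\vv_0,\dots,\vv_d$. Choose the multiple $\nu$ of $S_K$ for which
$\int h_{M_\nu}d\nu=\int h_K\,d\nu$. The $d+1$ equations
$\zz_0\cdot\vv_i=h_K(\vv_i)-h_{M_\nu}(\vv_i)$ are then solvable, so $\nu$ is
optimal. Here $B_\nu$ is a dilate of $K-K$. Thus $K_0$ is the homothetic copy of
the centroid body of $K-K$ that touches every facet.

\medskip
{\bf Remark.} Let $Y$ be a zonoid,
$h_Y(\vv)=\zz\cdot\vv+\frac12\int_{\Sph}|\theta\cdot\vv|\,d\xi(\theta)$ with
$\xi$ even, and let $f$ be the density of the absolutely continuous part of
$\xi$. If $Y\subset K$ and $\nu$ is optimal, then
$\int\|\theta\|_\nu\,d\xi\le\int h_K\,d\nu$, so by H\"older's inequality
\[
\int f^{\frac d{d+1}}d\theta\le\Bigl(\int h_K\,d\nu\Bigr)^{\frac d{d+1}}
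\Bigl(\int\|\theta\|_\nu^{-d}d\theta\Bigr)^{\frac1{d+1}},
\]
with equality only for $Y=K_0$. So $K_0$ is the unique zonoid in $K$ that
maximizes the left-hand side. In the plane this functional is a multiple of the
affine perimeter, in agreement with \cite{BBL}.

\medskip
The next proposition gives the last assertion of Theorem~\ref{th:size}. Let
$\mathrm v_i$ be the volume of the $i$-dimensional Euclidean unit ball.

\begin{proposition}\label{prop:iso}
We have $\binom{2d}d\le I(K)/\Vol K\le(d\,\mathrm v_d/\mathrm v_{d-1})^d$, with
equality on the left exactly for simplices and on the right exactly for
ellipsoids.
\end{proposition}

\begin{proof}
By Minkowski's existence theorem, the measures in \eqref{eq:q} are the surface
area measures $S_L$ of convex bodies $L$. Minkowski's first inequality says that
$(\int h_K\,dS_L)^d\ge d^d(\Vol L)^{d-1}\Vol K$, with equality exactly when $K$
and $L$ are homothetic; see \cite{Schneider}. The body $B_{S_L}$ is the polar
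projection body of $L$. The inequalities of Zhang \cite{Zhang} and Petty
\cite{Petty} state that
\[
d^{-d}\tbinom{2d}d\le(\Vol L)^{d-1}\Vol B_{S_L}\le(\mathrm v_d/\mathrm v_{d-1})^d,
\]
with equality exactly for simplices and for ellipsoids, respectively. Use the
minimizing $L$ for the lower bound and $L=K$ for the upper bound. This also shows
that equality can occur only as stated. It does occur, by Examples 1 and~3.
\end{proof}

\section{The probabilistic approach}\label{sec:prob}

\subsection{The Boltzmann laws}

For a body $K$, fix an optimal $\nu$ and write $\|\xx\|=\|\xx\|_\nu$ and
$M=M_\nu$. For a cone, write $\|\xx\|=\uu\cdot\xx$. In both cases
$\|\xx\|\asymp|\xx|$ on $\G$. For $b\in[\beta/2,2\beta]$ let
\[
\Pp_b(\omega)=\frac1{Z(b)}\exp\Bigl(-b\sum_{\xx\in\G}\omega(\xx)\|\xx\|\Bigr),
\qquad Z(b)=\prod_{\xx\in\G}\frac1{1-e^{-b\|\xx\|}} .
\]
Choosing such a law by convex duality follows the maximum entropy principle for
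counting integer points; compare \cite{BH}. Under $\Pp_b$ the $\omega(\xx)$ are
independent and geometric. A bar denotes expectation, as in $\bar\omega(\xx)$,
$\bar\XX$ and $\bar w(\vv)$.

\begin{proposition}\label{prop:mean}
Uniformly in $b\in[\beta/2,2\beta]$ and $\vv\in\Sph$, we have for a body
\[
\log Z(b)=\frac\kappa{b^d}\Bigl(\frac12\int e^{-\|\xx\|}d\xx+O(\delta)\Bigr),
\qquad \bar w(\vv)=\frac\kappa{b^{d+1}}\bigl(2h_M(\vv)+O(\delta)\bigr),
\]
and for a cone
\[
\bar\XX=\frac\kappa{b^{d+1}}\bigl(\kk+O(\eps_n')\bigr),\qquad
\bar w(\vv)=\frac\kappa{b^{d+1}}\bigl(2h_{T_0}(\vv)-\kk\cdot\vv+O(\eps_n')\bigr).
\]
\end{proposition}

\begin{proof}
We have $\log Z(b)=\sum_{r\ge1}r^{-1}\sum_{\xx\in\G}e^{-rb\|\xx\|}$ and
$\bar\omega(\xx)=\sum_{r\ge1}e^{-rb\|\xx\|}$. Apply Proposition~\ref{prop:sums}
with $t=rb$ and sum over $r$. The main terms produce the factor $\zeta(d+1)$, and
the series of errors converge. The sum of an even function over $\PPrim_+$ is
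half of its sum over $\PPrim$.
\end{proof}

\subsection{Concentration and tilting}

We need a slightly wider class of laws. A law $\Pp$ on $\Omega$, depending on
$n$, is \emph{regular} if the $\omega(\xx)$ are independent and
\[
\Pp[\omega(\xx)=i]=(1-\rho_\xx)\rho_\xx^i,\qquad
e^{-A_0\beta|\xx|}\le\rho_\xx\le e^{-c_0\beta|\xx|},
\]
with constants $A_0,c_0>0$. The laws $\Pp_b$ are regular. For a regular law,
$\sum\bar\omega(\xx)|\xx|=O(n)$. For $G\subset\G$ put
$N(G)=\sum_{\xx\in G}e^{-c_0\beta|\xx|/4}$, so that $N(\G)=O(N)$.

\begin{lemma}\label{lem:mgf}
Let $\Pp$ be regular, let $|\phi(\xx)|\le|\xx|$ on $G$, and put
$Y=\sum_{\xx\in G}(\omega(\xx)-\bar\omega(\xx))\phi(\xx)$. Then
$\log\EE e^{\lambda Y}\le A\lambda^2\beta^{-2}N(G)$ for
$|\lambda|\le c_0\beta/2$. Consequently, for $s>0$,
\[
\Pp[|Y|\ge s]\le2\exp\bigl(-c\min\{s^2\beta^2/N(G),\,s\beta\}\bigr).
\]
\end{lemma}

\begin{proof}
Let $a=c_0\beta|\xx|/2$. For $|\theta|\le a$, the second derivative of
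$\log\EE e^{\theta\omega(\xx)}$ is the variance of a geometric variable of ratio
$\rho_\xx e^\theta\le e^{-a}$. It is therefore at most
$e^{-a}(1-e^{-a})^{-2}\le Aa^{-2}e^{-a/2}$. Taylor's formula gives the first
claim, and Markov's inequality gives the second.
\end{proof}

Fix a $\frac1n$-net $V$ of $\Sph$ that contains $\ee_1,\dots,\ee_d$ and has
$O(n^{d-1})$ points. The function $w$ is Lipschitz with constant
$\sum_iw(\ee_i)$, and likewise for $\bar w$. Hence
\begin{equation}\label{eq:net}
\max_V|w-\bar w|\le s\le n\quad\Longrightarrow\quad
\max_{\Sph}|w-\bar w|\le s+O(1).
\end{equation}
With Lemma~\ref{lem:mgf} and a union bound, we obtain for every regular law
\begin{equation}\label{eq:conc}
\Pp\Bigl[\max_{\Sph}|w-\bar w|>\eps n\Bigr]\le n^A\exp(-c\,\eps^2N)
\qquad(\beta^2\le\eps\le1).
\end{equation}

The next lemma allows us to move finitely many expectations at a quadratic cost.

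\begin{lemma}\label{lem:tilt}
Let $\Pp$ be regular and let $U$ be an open cone with $U\cap\PPrim\subset\G$. Let
$\phi_1,\dots,\phi_r$ be continuous, positively homogeneous of degree one, and
linearly independent on $U$. If $\bs\in\RR^r$ and $|\bs|=o(n)$, there is a
regular law $\Pp'$ whose means $\bar\omega'$ agree with $\bar\omega$ outside $U$,
such that $\sum_\xx(\bar\omega'(\xx)-\bar\omega(\xx))\phi_i(\xx)=s_i$ for all $i$
and, for every event $\B$,
\[
\Pp(\B)\ge\Pp'(\B)^2\exp\bigl(-AN|\bs|^2/n^2\bigr).
\]
\end{lemma}

\begin{proof}
Choose distinct points $\yy_j\in U\setminus\{0\}$ with
$\det(\phi_i(\yy_j))\ne0$. Choose disjoint balls $B_j\subset U\setminus\{0\}$
around them, so small that the matrix $(\int_{B_j}\phi_i)$ is invertible. Since
$\PPrim$ has density $1/\zeta(d)$,
\[
\beta^{d+1}\sum_{\xx\in\PPrim\cap\beta^{-1}B_j}\phi_i(\xx)
\longrightarrow\frac1{\zeta(d)}\int_{B_j}\phi_i .
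\]
So the equations can be solved with $\bar\omega'-\bar\omega$ equal to a constant
of size $O(|\bs|/n)$ on each $\beta^{-1}B_j$, and zero elsewhere. On these $O(N)$
vectors, $\rho_\xx$ stays in a compact subset of $(0,1)$ and
$\rho'_\xx-\rho_\xx=O(|\bs|/n)$. Thus $\Pp'$ is regular, and
\[
\EE\Bigl(\frac{d\Pp'}{d\Pp}\Bigr)^2
=\prod_\xx\Bigl(1+\frac{(\rho_\xx-\rho_\xx')^2}
{(1-\rho_\xx)(\rho_\xx-(\rho_\xx')^2)}\Bigr)\le\exp\bigl(AN|\bs|^2/n^2\bigr).
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Rounding with small loss of entropy}

Let $H$ denote entropy and $D(\cdot\|\cdot)$ relative entropy. We use three
standard facts. Relative entropy is additive for product laws. Next,
\begin{equation}\label{eq:ent1}
\tilde\EE F\le D(\tilde\Pp\|\Pp)+\log\EE e^F
\end{equation}
for every function $F\ge0$. Finally, if $\tilde\Pp(\B)\ge\frac12$, then
\begin{equation}\label{eq:ent2}
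-\log\Pp(\B)\le D\bigl(\tilde\Pp(\cdot\mid\B)\,\big\|\,\Pp\bigr)
\le2D(\tilde\Pp\|\Pp)+2\log2 .
\end{equation}

The following lemma is proved by iterating the argument behind the
Shapley--Folkman lemma \cite{Starr}. Unbiased roundings of large entropy also
appear, for Boolean variables, in \cite{AS}.

\begin{lemma}\label{lem:round}
Let $G\subset\ZZ^d$ consist of vectors of length at most $R\le n$, and let $\Pp$
be a product law on $\{0,\dots,n\}^G$. There is a law $\tilde\Pp$ on the same set
under which every $\omega(\xx)$ has the same mean as under $\Pp$, such that
$|\XX-\bar\XX|\le4dR$ almost surely and $H(\tilde\Pp)\ge H(\Pp)-A\log^2n$. Here
$A$ depends only on $d$.
\end{lemma}

\begin{proof}
We argue recursively. If $|G|\le4d$, let each $\omega(\xx)$ take only the one or
two integer values nearest to its mean from either side, keeping the mean. The
loss of entropy is at most $H(\Pp)\le4d\log(n+1)$.

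Otherwise split $G$ into $2d$ blocks $G_i$ whose sizes differ by at most one. Any
$d$ blocks together have at most $\frac34|G|$ elements. Let $\Pp_i$ be the law of
$\omega$ on $G_i$, let $\XX_i=\sum_{\xx\in G_i}\omega(\xx)\xx$, and let $\pi_i$ be
the law of $\XX_i$. It has at most $n^{O(1)}$ atoms, so $H(\pi_i)=O(\log n)$.

Consider the polytope of all $\sigma=(\sigma_1,\dots,\sigma_{2d})$, where
$\sigma_i$ is a probability vector on the support of $\pi_i$ and the means of the
$\sigma_i$ add up to $\bar\XX$. It is defined by non-negativity and $3d$ linear
equations. At a vertex, at most $3d$ coordinates are non-zero, so at least $d$ of
the $\sigma_i$ are point masses. Since $\pi=(\pi_i)$ belongs to the polytope, it
is the expectation of a random vertex $\sigma$.

Given $\sigma$, put
$\Pp_i^\sigma=\sum_\yy\sigma_i(\yy)\,\Pp_i(\cdot\mid\XX_i=\yy)$. Select $d$ blocks
for which $\sigma_i$ is a point mass, and sample $\omega$ on them from
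$\Pp_i^\sigma$. On the union of the other blocks, form the product of the
one-dimensional marginals of the $\Pp_i^\sigma$. This keeps the means and does not
decrease the entropy. Apply the recursion to this product law and sample from the
result. All these samples are independent given $\sigma$. Let $\tilde\Pp$ be the
law of $\omega$ obtained in this way.

The sums over the selected blocks are deterministic given $\sigma$, and the
remaining sum is within $4dR$ of its conditional mean. Hence
$|\XX-\bar\XX|\le4dR$. The average of $\Pp_i^\sigma$ over $\sigma$ is $\Pp_i$, so
the means are preserved. By concavity of entropy, $H(\tilde\Pp)$ is at least
\[
\sum_i\sum_\yy\pi_i(\yy)H\bigl(\Pp_i(\cdot\mid\XX_i=\yy)\bigr)
=H(\Pp)-\sum_iH(\pi_i)
\]
minus the largest loss in the recursive call. Each level thus costs $O(\log n)$,
and there are $O(\log|G|)=O(\log n)$ levels.
\end{proof}

From now on, $R=\beta^{-1}\log^2n$.

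\begin{corollary}\label{cor:round}
Let $\Pp$ be regular, let $G\subset\G$, and let $\Pp_G$ be the law of the
restriction of $\omega$ to $G$. Put $\XX_G=\sum_{\xx\in G}\omega(\xx)\xx$. There
is a law $\tilde\Pp_G$ under which $|\XX_G-\bar\XX_G|\le5dR$ almost surely, and
\[
\sum_{\xx\in G}|\tilde\EE\omega(\xx)-\bar\omega(\xx)|\,|\xx|\le1,\qquad
D(\tilde\Pp_G\|\Pp_G)\le A\log^2n .
\]
The constant $A$ does not depend on $G$. In particular,
$\Pp[|\XX-\bar\XX|\le5dR]\ge\exp(-A\log^2n)$.
\end{corollary}

\begin{proof}
Let $\Pp^\circ$ be $\Pp_G$ conditioned on the event $\B$ that $\omega\le n$
everywhere and $\omega(\xx)=0$ for $|\xx|>R$. It is a product law. Since
$\beta R=\log^2n$ and $\beta n=\kappa N$, we have $\Pp_G(\B)=1-o(1)$. Moreover,
the conditioning changes the means by a total weighted amount of at most
\[
\sum_{|\xx|>R}|\xx|\,\bar\omega(\xx)
+\sum_{|\xx|\le R}|\xx|\,\EE[\omega(\xx);\,\omega(\xx)>n]=o(1).
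\]
Apply Lemma~\ref{lem:round} to $\Pp^\circ$. The function $\log\Pp_G(\omega)$ is
affine in $\omega$, so it has the same mean under $\tilde\Pp_G$ as under
$\Pp^\circ$. Therefore
$D(\tilde\Pp_G\|\Pp_G)=H(\Pp^\circ)-H(\tilde\Pp_G)-\log\Pp_G(\B)$. The last
assertion follows from \eqref{eq:ent2}.
\end{proof}

\subsection{A small ball estimate}

The width function typically fluctuates by $nN^{-1/2}=n\beta^{d/2}$. For $d\le4$
this is not $o(n\delta)$. We show that the fluctuations can be made $o(n\delta)$
at an acceptable cost. The idea of cutting the sphere into cells and fixing the
sum of the generators in each cell comes from the approximation of zonoids by
zonotopes, due to Bourgain and Lindenstrauss \cite{BL}.

\begin{proposition}\label{prop:small}
Put $\eta_n=\beta^{1/20}$. For every regular law and all large $n$,
\[
\Pp\Bigl[\max_{\Sph}|w-\bar w|\le\eta_n n\delta\Bigr]\ge\exp(-\eta_nN\delta).
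\]
\end{proposition}

\begin{proof}
Set $\ell=\beta^{-4/9}$, $t=\ell^{1/4}$ and
$\sigma=\beta^{-1-d/2}\ell^{-(d+1)/2}$. Note that $\sigma\ge t$. Partition $\Sph$
into $O(\ell^{d-1})$ cells of diameter at most $1/\ell$ and area at least
$c\,\ell^{1-d}$. Let $G_j$ be the set of $\xx\in\G$ with $\xx/|\xx|$ in the $j$th
cell. The vectors of $G_j$ of length at most $r$ lie in a cylinder of height $r$
and radius $r/\ell$, so there are $O((1+r)(1+r/\ell)^{d-1})$ of them. Hence
$N(G_j)=O(N\ell^{1-d})$.

Say that $\vv\in\Sph$ \emph{cuts} $G_j$ if $\xx\cdot\vv$ takes both positive and
negative values on $G_j$. In that case $|\xx\cdot\vv|\le|\xx|/\ell$ on $G_j$, and
the cell lies in a band of area $O(1/\ell)$. So each $\vv$ cuts $O(\ell^{d-2})$ of
the sets $G_j$. Define
\[
Y_j(\vv)=\sum_{\xx\in G_j}(\omega(\xx)-\bar\omega(\xx))\,|\xx\cdot\vv|,\qquad
W_j=\max\{|Y_j(\vv)|:\vv\in V\text{ cuts }G_j\},
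\]
with $W_j=0$ if there is no such $\vv$. Thus $w-\bar w=\sum_jY_j$.

\smallskip
\emph{The law in one cell.} If $\vv$ cuts $G_j$, Lemma~\ref{lem:mgf} gives
$\log\EE e^{\lambda Y_j(\vv)}\le A_1\lambda^2\sigma^2$ for
$|\lambda|\le c_0\beta\ell/2$. Take $\lambda=t/(8A_1\sigma)$, which is
$o(\beta\ell)$, and let $W_j'=W_j\mathbf 1_{\{W_j>t\sigma\}}$. Then
\[
\EE e^{\lambda W_j'}\le1+e^{-\lambda t\sigma}\,\EE e^{2\lambda W_j}
\le1+2|V|e^{-t^2/(16A_1)}\le2 .
\]
Let $\tilde\Pp_j$ be the law given by Corollary~\ref{cor:round} for $G_j$. By
\eqref{eq:ent1},
\[
\tilde\EE W_j'=O(\sigma t^{-1}\log^2n),\qquad\text{hence}\qquad
\tilde\Pp_j[W_j>t\sigma]\le\tfrac12 .
\]
Let $\hat\Pp_j$ be $\tilde\Pp_j$ conditioned on $W_j\le t\sigma$. By
\eqref{eq:ent2}, $D(\hat\Pp_j\|\Pp_{G_j})=O(\log^2n)$. Under $\hat\Pp_j$ the
following holds for each $\vv\in V$. If $\vv$ does not cut $G_j$, then
\[
|Y_j(\vv)|=|(\XX_{G_j}-\bar\XX_{G_j})\cdot\vv|\le5dR .
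\]
If $\vv$ cuts $G_j$, then $|Y_j(\vv)|\le t\sigma$ and, since
$|\tilde\EE Y_j(\vv)|\le1$,
\[
|\hat\EE Y_j(\vv)|\le2(1+\tilde\EE W_j')=O(\sigma t^{-1}\log^2n).
\]

\smallskip
\emph{All cells together.} Let $\hat\Pp$ be the product of the $\hat\Pp_j$. Apply
Hoeffding's inequality to the sets cut by $\vv$, and take a union bound over $V$.
With $\hat\Pp$-probability at least $\frac12$,
\[
\max_V|w-\bar w|
=O\bigl(\ell^{d-2}\sigma t^{-1}\log^2n+\ell^{(d-2)/2}\sigma t\log n+\ell^{d-1}R\bigr).
\]
Also, $D(\hat\Pp\|\Pp)=O(\ell^{d-1}\log^2n)$.

Let $d\ge3$. Then $n\delta\asymp\beta^{1-d}$ and $N\delta=\beta^{2-d}$, and the
second of the three terms is at most the first. Divided by $n\delta$, the first
term is $O(\beta^{(5d-14)/18}\log^2n)$ and the third is
$O(\beta^{(5d-14)/9}\log^2n)$. The latter bound also holds for
$D(\hat\Pp\|\Pp)/(N\delta)$. For $d=2$, all these ratios are
$O(\beta^{5/9}\log^2n)$. In every case they are $o(\eta_n)$, so the proposition
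follows from \eqref{eq:net} and \eqref{eq:ent2}.
\end{proof}

\section{Limit shapes}\label{sec:shapes}

\subsection{Convex bodies}

We prove Theorem~\ref{th:body} and the asymptotic formula of
Theorem~\ref{th:size}. Define
\[
S(\omega)=n\int h_K\,d\nu-\sum_{\xx\in\G}\omega(\xx)\|\xx\|,\qquad
\Xi(b)=Z(b)\exp\Bigl(bn\int h_K\,d\nu\Bigr),
\]
so that $\Pp_b(\omega)=e^{bS(\omega)}/\Xi(b)$. Since $\nu$ is balanced,
\eqref{eq:support} shows that every $T\in\F(K,n)$ satisfies
\begin{equation}\label{eq:slack}
S=\int(nh_K-h_T)\,d\nu\ge0,
\end{equation}
and the integrand is non-negative. For every $\B\subset\Omega$ and $s\ge0$ we have
\begin{equation}\label{eq:upper}
\card\{T\in\F(K,n)\mid\omega\in\B,\ S\ge s\}\le An^d\,\Xi(b)\,\Pp_b(\B)\,e^{-bs}.
\end{equation}
Conversely, if each $\omega\in\B$ comes from some $T\in\F(K,n)$, then
\begin{equation}\label{eq:lower}
\card\F(K,n)\ge\Xi(b)\,\Pp_b(\B)\exp\bigl(-b\max_\B S\bigr).
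\end{equation}
By Proposition~\ref{prop:mean}, $\log\Xi(b)=\beta nJ(\nu)+O(N\delta)$ whenever
$b=\beta(1+O(\delta))$.

\smallskip
\emph{The number of zonotopes.} Take $b=\beta(1+A_2\delta)$. Since $h_M$ is
positive on $\Sph$, Proposition~\ref{prop:mean} shows that, for a large enough
constant $A_2$,
\[
nh_M-O(n\delta)\le\tfrac12\bar w\le nh_M-n\delta\quad\text{on }\Sph .
\]
Let $\B$ be the event in Proposition~\ref{prop:small} for $\Pp_b$. For
$\omega\in\B$ we have $\frac12w\le nh_M-\sqrt d$. Placing the centre within
$\sqrt d$ of $n\zz_0$ therefore gives an integral zonotope in $nK_0\subset nK$.
Moreover, $S=\int(nh_M-\frac12w)\,d\nu=O(n\delta)$ by \eqref{eq:opt}. Now
\eqref{eq:lower}, together with \eqref{eq:upper} for $\B=\Omega$ and $s=0$, gives
\begin{equation}\label{eq:count}
\log\card\F(K,n)=\beta nJ(\nu)+O(N\delta).
\end{equation}
By \eqref{eq:Jq}, this is the formula in Theorem~\ref{th:size}.

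\smallskip
\emph{The shape.} Take $b=\beta$ and $A\sqrt\delta\le\eps\le1$ with $A$ large.
Call $T\in\F(K,n)$ \emph{good} if $S\le\eps n$ and $|w-\bar w|\le\eps n$ on
$\Sph$. By \eqref{eq:conc}, \eqref{eq:upper} and \eqref{eq:count}, the proportion
of zonotopes that are not good is at most
\[
e^{O(N\delta)}\bigl(e^{-\kappa\eps N}+e^{-c\eps^2N}\bigr)\le e^{-c'\eps^2N}.
\]
A good $T$ satisfies $\frac12w=nh_M+O(\eps n)$ on $\Sph$. It remains to locate its
centre $\zz$. By \eqref{eq:support} and \eqref{eq:opt},
\[
nh_K(\vv)-h_T(\vv)=(n\zz_0-\zz)\cdot\vv+O(\eps n)\qquad(\vv\in\supp\nu).
\]
By \eqref{eq:slack}, the left-hand side has $L^1(\nu)$-norm $S\le\eps n$. Hence
$\|n\zz_0-\zz\|=O(\eps n)$, and so $\dist(\frac1nT,K_0)=O(\eps)$. Replacing $\eps$
by a small constant multiple of it proves Theorem~\ref{th:body}.\qed

\subsection{Cones}

For a cone, $\Pp_b[\XX=\mm]=p(C,\mm)e^{-b\uu\cdot\mm}/Z(b)$, and $\Pp_b$
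conditioned on $\XX=n\kk$ is the uniform law on $\T(C,n\kk)$. The following lemma
is a quantitative version of the weak local limit estimate of \cite{BBL}, and it
uses the same monotonicity of $p(C,\cdot)$.

\begin{lemma}\label{lem:local}
If $|\bar\XX-n\kk|\le\eta n$ under $\Pp_b$, where $\eta=o(1)$, then
\[
\Pp_b[\XX=n\kk]\ge\exp\bigl(-A(N\eta^2+\log^2n)\bigr).
\]
\end{lemma}

\begin{proof}
Choose $A_3$ so that the ball of radius $5d$ about $A_3\kk$ lies in $C$. Let $B$
be the ball of radius $5dR$ about $(n-A_3R)\kk$. Apply Lemma~\ref{lem:tilt} to
the coordinate functions on $U=\Int C$, so as to move the mean of $\XX$ to the
centre of $B$. Here $|\bs|\le\eta n+O(R)$, and $NR^2/n^2=o(1)$. Together with
Corollary~\ref{cor:round}, this gives
$\Pp_b[\XX\in B]\ge\exp(-A(N\eta^2+\log^2n))$.

For each of the $O(R^d)$ lattice points $\mm\in B$ we have $n\kk-\mm\in C$. Adding
the segment $[0,n\kk-\mm]$ shows that $p(C,\mm)\le p(C,n\kk)$. Hence
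$\Pp_b[\XX=\mm]\le e^{O(\beta R)}\,\Pp_b[\XX=n\kk]$, and $\beta R=\log^2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cone}]
Take $b=\beta$. By Proposition~\ref{prop:mean}, Lemma~\ref{lem:local} applies with
$\eta=O(\eps_n')$. Note that $\log^2n=O(N(\eps_n')^2)$. So by \eqref{eq:conc}, for
$A\eps_n'\le\eps\le1$, all but a proportion $e^{-c\eps^2N}$ of $\T(C,n\kk)$
satisfy $|w-\bar w|\le\eps n$ on $\Sph$. Since
$h_T(\vv)=\frac12(n\kk\cdot\vv+w(\vv))$, Proposition~\ref{prop:mean} gives
$\dist(\frac1nT,T_0)=O(\eps)$ for these zonotopes.
\end{proof}

\section{Optimality of the rate}\label{sec:sharp}

In this section $d\ge3$, so $\delta=\beta^2$. We prove Theorem~\ref{th:sharp} and
the optimality claim in Theorem~\ref{th:size}. \emph{Almost all} means all but a
proportion $o(1)$.

\subsection{The orthant}

For $C=\RR^d_+$ and $\kk=\one$ we have $\uu=\one$. By symmetry, we can choose $b$
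so that $\bar\XX=n\one$ exactly, and $b\sim\beta$ by
Proposition~\ref{prop:mean}. Use Lemma~\ref{lem:local} with $\eta=0$, and
\eqref{eq:conc} with $\eps=\beta^{5/4}$. It follows that $w=\bar w+o(n\beta)$ on
$\Sph$ for almost all $T\in\T(C,n\one)$.

Let $\vv=\ee_1-\ee_2$. By \eqref{eq:T0}, $h_{T_0}(\vv)=\frac12$, while
$h_T(\vv)=\frac12w(\vv)$. Summing geometric series, we find
\[
\psi(t):=\sum_{\yy\in\ZZ_+^d}(|y_1-y_2|-y_1)\,e^{-t\one\cdot\yy}
=\frac{e^{-t}}{(1+e^{-t})(1-e^{-t})^d}.
\]
The function $t^d\psi(t)$ is bounded on $(0,\infty)$ and tends to $\frac12$ as
$t\to0$. Since $\bar w(\ee_1)=n$, M\"obius inversion and dominated convergence
give
\[
\bar w(\vv)-n=\sum_{r,j\ge1}j\,\mu(j)\,\psi(rjb)
\sim\frac{\zeta(d)}{2\zeta(d-1)}\,b^{-d}\asymp n\beta .
\]
Hence $\dist(\frac1nT,T_0)\ge c\beta$ for almost all $T$.

\subsection{A trimmed cube}

Let $Q$, $\nu$ and $\alpha$ be as in Example~2. Write $\vv_t=\ee_1+t\ee_2$ and
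\[
K^*=\{\yy\in Q\mid|\yy\cdot\vv_t|\le1+2t^2\ \text{ for all }t\in[0,1]\}.
\]
By \eqref{eq:cube}, $Q_0\subset K^*\subset Q$. So $\nu$ is optimal for $K^*$ too,
$K^*_0=Q_0$ and $q(K^*)=q(Q)$. For both bodies,
$S=\alpha\sum_i(2n-w(\ee_i))$.

The geometric reason for the lower bound is as follows. A typical zonotope in $nQ$
has a facet of diameter about $n\beta$ orthogonal to $\ee_1$. This facet sticks
out of $nK^*$, and the cheapest remedy involves shearing the whole zonotope.

Choose $b$ so that $\bar w(\ee_i)=2n$ for all $i$, and write $\Xi=\Xi(b)$. By
Proposition~\ref{prop:mean}, $b=\beta(1+O(\beta^2))$ and
$\bar w=2nh_{Q_0}+O(n\beta^2)$ on $\Sph$. Put
\[
f(t)=\bar w(\vv_t)-2n(1+2t^2),\qquad m=\max_{[0,1]}f=f(t^*).
\]

\begin{lemma}\label{lem:f}
We have $m\asymp n\beta^2$ and $0<t^*=O(\beta)$. Moreover, there is a constant
$c_1>0$ such that $f(t)\le m/2$ for $0\le t\le c_1\beta$.
\end{lemma}

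\begin{proof}
By \eqref{eq:cube}, $f(t)\le-2nt^2+O(n\beta^2)$. On the other hand, the symmetry
$x_2\mapsto-x_2$ gives
\[
\bar w(\vv_t)=\sum_{\xx\in\G}\bar\omega(\xx)\max\{|x_1|,t|x_2|\}
\ge2n+t\sum_{\xx\in\G,\ x_1=0}\bar\omega(\xx)|x_2|\ge2n+c\,n\beta t .
\]
The last step uses $d-1\ge2$: the hyperplane $x_1=0$ contains at least
$c\beta^{1-d}$ primitive vectors with $\beta^{-1}\le|x_2|\le|\xx|\le2\beta^{-1}$.
Thus $f(t)\ge c\,n\beta t-4nt^2$, and the first two claims follow. Finally,
$\bar w(\vv_t)$ is convex in $t$. So for $t\le\beta$ we have
$f(t)\le(t/\beta)(\bar w(\vv_\beta)-2n)=O(n\beta t)$.
\end{proof}

\begin{lemma}\label{lem:shear}
There is a constant $\theta>0$ such that, with $g=\theta n\beta^2$,
\[
\card\F(K^*,n)\ge\Xi\exp\bigl(-b\alpha(m-g/4)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\gamma>0$ be a small constant and $\theta=c_1\gamma/2$. We may assume
$4g\le m$. Apply Lemma~\ref{lem:tilt} to $\Pp_b$, with $U=\{x_1>|x_2|\}$, the
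functions $|x_1|,\dots,|x_d|,x_2$, and
\[
\bs=\Bigl(g-m,\ -\frac g{2d},\dots,-\frac g{2d},\ -\gamma n\beta\Bigr).
\]
On $U$ we have $|\xx\cdot\vv_t|=|x_1|+tx_2$ for $0\le t\le1$. Hence the new mean
width $\bar w'$ satisfies
\[
\bar w'(\vv_t)-2n(1+2t^2)=f(t)-m+g-\gamma n\beta t\le-g .
\]
For $t\le c_1\beta$ this inequality follows from $f(t)\le m/2$. For
$t\ge c_1\beta$ it follows from $\gamma n\beta t\ge2g$. In addition,
$\bar w'(\ee_i)=2n-g/(2d)$ for $i\ge2$.

Let $\B$ be the event of Proposition~\ref{prop:small} for the new law. On $\B$ we
have $w=\bar w'+o(g)$. So every $\omega\in\B$, centred within $\sqrt d$ of the
origin, gives a member of $\F(K^*,n)$, and $S\le\alpha(m-g/2)$. Moreover,
$\Pp_b(\B)\ge\exp(-(A\gamma^2+o(1))N\beta^2)$, with $A$ independent of $\gamma$.
Since $bg\asymp\gamma N\beta^2$, the lemma follows from \eqref{eq:lower} once
$\gamma$ is small enough.
\end{proof}

Write $Y(t)=w(\vv_t)-\bar w(\vv_t)$. Every $T\in\F(K^*,n)$ satisfies
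\begin{equation}\label{eq:Y}
-S/\alpha\le Y(0)\le0,\qquad Y(t^*)\le-m .
\end{equation}
By \eqref{eq:upper} and Lemma~\ref{lem:shear}, almost all of these zonotopes have
$S<\alpha(m-g/8)$. For them, with a constant $c_2>0$,
\begin{equation}\label{eq:slope}
\frac{Y(t^*)-Y(0)}{t^*}\le-\frac g{8t^*}\le-2c_2n\beta .
\end{equation}

We now show that this slope persists at a macroscopic scale. For a constant
$\tau\in(0,1)$ let
\[
\Delta=\frac{Y(\tau)-Y(0)}\tau-\frac{Y(t^*)-Y(0)}{t^*}
=\sum_{\xx\in\G}(\omega(\xx)-\bar\omega(\xx))\phi(\xx).
\]
Here $|\phi(\xx)|\le2|\xx|$. For large $n$ we have $t^*\le\tau$, and then $\phi$
vanishes outside the wedge $G=\{\xx\in\G\mid|x_1|\le\tau|x_2|\}$. As
$N(G)=O(\tau N)$, Lemma~\ref{lem:mgf} gives
\[
\Pp_b[|\Delta|\ge c_2n\beta]\le2\exp(-cN\beta^2/\tau),
\]
with $c$ independent of $\tau$. Lemmas~\ref{lem:f} and~\ref{lem:shear} give
$\card\F(K^*,n)\ge\Xi\exp(-AN\beta^2)$. So, by \eqref{eq:upper}, we can fix $\tau$
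so small that $|\Delta|<c_2n\beta$ for almost all $T\in\F(K^*,n)$. Together with
\eqref{eq:Y} and \eqref{eq:slope}, this yields $Y(\tau)\le-c_2\tau n\beta$.
Therefore
\[
w(\vv_\tau)\le2nh_{Q_0}(\vv_\tau)-c_2\tau n\beta+O(n\beta^2),
\]
and $\dist(\frac1nT,Q_0)\ge c\beta$. This completes the proof of
Theorem~\ref{th:sharp}.\qed

\medskip
The same example shows that the error term in Theorem~\ref{th:size} is optimal. By
\eqref{eq:Y}, each $T\in\F(K^*,n)$ has either $S\ge\alpha m/2$ or
\[
\frac{Y(t^*)-Y(0)}{t^*}\le-\frac m{2t^*}\le-c\,n\beta .
\]
So \eqref{eq:upper} and Lemma~\ref{lem:mgf} give
$\card\F(K^*,n)\le\Xi\exp(-cN\beta^2)$. On the other hand, use
Lemma~\ref{lem:tilt} to lower each $\bar w(\ee_i)$ by $2\eta_nn\beta^2$. Then
Proposition~\ref{prop:small} and \eqref{eq:lower} give
$\card\F(Q,n)\ge\Xi\exp(-o(N\beta^2))$. Since $q(K^*)=q(Q)$, the error term cannot
be $o(N\beta^2)$ for both bodies. This finishes the proof of
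Theorem~\ref{th:size}.\qed

\medskip
The planar rate remains undetermined.

\medskip
{\bf Question.} Does Theorem~\ref{th:body} hold for $d=2$ with $\eps_n=n^{-1/3}$?

\appendix
\section{Sums over primitive vectors}

The following proposition refines \cite[Proposition~A.1]{BBL}. The point is that
the error is of second order when no cone boundary is present, although the
functions involved are not smooth.

\begin{proposition}\label{prop:sums}
Put $\Delta_F(t)=t^d\sum_{\xx\in\PPrim}F(t\xx)-\zeta(d)^{-1}\int_{\RR^d}F$. The
following bounds hold uniformly in $t>0$ and $\vv\in\Sph$.
\begin{enumerate}
\item[(a)] If $\|\cdot\|$ is a norm and $F(\xx)$ is $e^{-\|\xx\|}$ or
$|\xx\cdot\vv|e^{-\|\xx\|}$, then $\Delta_F(t)=O(t^2)$ for $d\ge3$, and
$\Delta_F(t)=O(t)$ for $d=2$.
\item[(b)] If $F(\xx)$ is $(\xx\cdot\vv)e^{-\uu\cdot\xx}$ or
$|\xx\cdot\vv|e^{-\uu\cdot\xx}$ on $C$ and zero elsewhere, then $\Delta_F(t)=O(t)$
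for $d\ge3$, and $\Delta_F(t)=O(t\log(2+1/t))$ for $d=2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal E_F(t)=t^d\sum_{\yy\in\ZZ^d\setminus\{0\}}F(t\yy)-\int F$. We first
show that
\begin{equation}\label{eq:E}
\mathcal E_F(t)=O(\min\{t^2,1\})\ \text{ in (a)},\qquad
\mathcal E_F(t)=O(\min\{t,1\})\ \text{ in (b)}.
\end{equation}
For $t\ge1$ this follows from the exponential decay of $F$, so let $t\le1$. For an
integrable function $f$ of one variable, $|t\sum_jf(tj)-\int f|$ is at most $t$
times the total variation of $f$. If $f$ is Lipschitz, it is also at most $t^2$
times the total variation of $f'$, by the trapezoidal rule.

Restrict $F$ to a line parallel to a coordinate axis, at distance $\rho$ from the
origin. In case (b) the line meets $C$ in an interval, and the restriction has
total variation $O(e^{-c\rho})$. In case (a), $\|\xx\|$ and $|\xx\cdot\vv|$ are
convex and Lipschitz along the line, so their derivatives have total variation
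$O(1)$. By the chain rule, the derivative of the restriction of $F$ has total
variation $O(e^{-c\rho})$. This remains true when $F$ is multiplied by $\|\xx\|$.

Now replace summation by integration, one coordinate at a time. Sums and integrals
of $e^{-c\rho}$ over the other coordinates are bounded, and omitting $\yy=0$ costs
$O(t^d)$. This proves \eqref{eq:E}.

By M\"obius inversion, $\Delta_F(t)=\sum_{j\ge1}\mu(j)j^{-d}\mathcal E_F(jt)$.
Taking absolute values gives all the assertions except (a) for $d=3$. In that
case write $F=\phi\,e^{-\|\cdot\|}$, with $\phi$ homogeneous of degree
$h\in\{0,1\}$, and put $F^*=(3+h-\|\cdot\|)F$. Then $\int F^*=0$ and
$t\mathcal E_F'(t)=\mathcal E_{F^*}(t)=O(t^2)$. So $g(t)=t^{-2}\mathcal E_F(t)$
satisfies $g(t)=O(1)$ and $tg'(t)=O(1)$ on $(0,\infty)$. The prime number theorem
with its classical error term \cite[Section~6.2]{MV} gives
$L(j):=\sum_{i\le j}\mu(i)/i=O(\log^{-2}(j+1))$. Summing by parts,
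\[
\frac{\Delta_F(t)}{t^2}=\sum_{j\ge1}L(j)\bigl(g(jt)-g((j+1)t)\bigr)
=O\Bigl(\sum_{j\ge1}\frac1{j\log^2(j+1)}\Bigr)=O(1).\qedhere
\]
\end{proof}

\end{document}
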